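\documentclass[twocolumn,aps,prb]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Power-law bounds on the critical behavior of the three-dimensional \\ superfluid-Mott glass transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generic superfluid-Mott glass transition of the three-dimensional site-diluted quantum rotor model is studied analytically in its representation as a $(3+1)$-dimensional XY model with columnar defects. Its critical exponents are known from simulations, but to our knowledge no upper bound on its critical correlations has been proved. We show that typical correlations in finite critical samples decay at least as a power of the sample size. The proof needs no scaling hypothesis and applies at almost every coupling on the generic phase boundary. For the typical order parameter exponent, it gives $\beta/\nu\ge 1/8$ from equal-time correlations alone, and $\beta/\nu\ge1/4$ if correlations persist over the correlation time $L^z$. The main tool is a lower bound on the derivative of a spin correlation with respect to the coupling. Combined with the standard single-exponent scaling ansatz, it also yields $\gamma\le 2\nu+1$, $\beta\ge\nu-1/4$, and $\beta/\nu\ge5/8$. We compare these bounds with the Monte Carlo exponents.
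\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}
Disordered bosons lose their superfluidity through a transition into a gapless insulator \cite{FWGF89}. In particle-hole symmetric systems, this insulator is the incompressible Mott glass \cite{GLO01}, which has been reported in a doped three-dimensional quantum magnet \cite{Yu12}.

Quantitative knowledge of the superfluid-Mott glass transition comes mainly from simulations of site-diluted rotors \cite{Vojta16,Crewse18}. In three dimensions, Crewse, Lerch, and Vojta \cite{Crewse18} found power-law behavior with $z=1.67(6)$, $\nu=0.90(5)$, $\beta/\nu=1.09(3)$, and $\gamma/\nu=2.50(3)$ at dilutions below the lattice percolation threshold $p_c$. The double $\epsilon$ expansion \cite{Dorogovtsev80,BC82} also predicts a finite-disorder fixed point, but its expansion parameter is of order unity in this case.

Much less is known exactly. The bound $\nu\ge2/d$ \cite{Harris74,CCFS86} says nothing about the decay of order parameter correlations. In the clean model, that decay is controlled by the infrared bound \cite{FSS76}, which implies $\eta\ge0$. Dilution destroys the spatial reflection symmetry on which this bound rests, and the measured $\eta=-0.50(3)$ violates it. Rigorous work on diluted XY models has established low-temperature order \cite{DarioGarban} and compared critical curves \cite{PeiXY}. Power-law upper bounds at three-dimensional critical points have been reported very recently for bond percolation \cite{Feng26} and the clean Ising model \cite{PeiIsing}. We are not aware of one for a disordered system with continuous symmetry.

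Here we prove such a bound for the model simulated in Ref.~\onlinecite{Crewse18}. Suppose that samples of one size $L$ have slowly decaying correlations. We show that the infinite system then becomes superfluid if the coupling is raised by an amount much smaller than $L^{-3/2}$. The same samples cannot detect a change of the dilution of order $L^{-3/2}$. Superfluidity would therefore extend beyond the phase boundary, so the decay at criticality cannot be slow.

The statistical step is that of Harris and of Chayes \emph{et al.} \cite{Harris74,CCFS86}. Joining well-connected regions by a small increase of the coupling is modeled on the sprinkling method of percolation theory \cite{GM90}. The ingredients developed here are a derivative inequality for XY correlations and a gluing lemma based on it. Our results are bounds. They do not reduce the error bars of the Monte Carlo exponents, and they do not prove that these exponents exist.

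Section~\ref{sec:Theory} sets up the model and the correlation inequalities. The theorems are stated and proved in Sec.~\ref{sec:Bounds}, which ends with the exponent inequalities. Section~\ref{sec:Conclusions} compares the results with the simulations.

\section{Theory}
\label{sec:Theory}
\subsection{Diluted Rotor Model}
The particle-hole symmetric rotor Hamiltonian on the cubic lattice is
\begin{equation}
H=\frac U2\sum_i\epsilon_i\hat n_i^2-J\sum_{\langle ij\rangle}\epsilon_i\epsilon_j\cos(\hat\phi_i-\hat\phi_j).
\end{equation}
The $\epsilon_i$ are independent, and a site is vacant ($\epsilon_i=0$) with probability $p$ and occupied ($\epsilon_i=1$) otherwise. Like Ref.~\onlinecite{Crewse18}, we work with the classical representation \cite{WSGY94}
\begin{equation}
\label{Hc}
H_{cl}=-\sum_{\langle ij\rangle,t}\epsilon_i\epsilon_j\,\mathbf S_{i,t}\cdot\mathbf S_{j,t}-\sum_{i,t}\epsilon_i\,\mathbf S_{i,t}\cdot\mathbf S_{i,t+1},
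\end{equation}
where $\mathbf S=(S^1,S^2)=(\cos\theta,\sin\theta)$. The coupling $K=1/T$ is the inverse classical temperature. All statements below concern the model (\ref{Hc}).

For space-time points $a=(i,0)$ and $b=(j,t)$ on occupied sites, we write
\begin{equation}
G(a,b)=G_t(i,j)=\langle\mathbf S_a\cdot\mathbf S_b\rangle .
\end{equation}
Spatial boundaries are open, and the periodic time extent $L_\tau$ is sent to infinity. Correlations on the infinite lattice are the limits of those in growing cubes.

The local order parameter $m_i$ is the limit of $\langle S^1_{i,0}\rangle$ when all spins outside a growing space-time box are frozen along the first axis. We set $m_i=0$ on vacancies. The superfluid phase is the region where the disorder average $m(p,K)$ of $m_i$ is positive. Its boundary is
\begin{equation}
p^*(K)=\sup\{p:\ m(p,K)>0\},
\end{equation}
with $p^*=0$ if the set is empty.

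We call $K$ \emph{generic} if $0<p^*(K)<p_c$. According to the simulations, this is the range $1.35\lesssim T\lesssim3.31$. We call $K$ \emph{regular} if
\begin{equation}
\label{regular}
p^*(K+r)\le p^*(K)+sr
\end{equation}
for some $s>0$ and all small $r>0$. The function $p^*$ is nondecreasing by Ginibre's inequality, recalled below. Lebesgue's theorem on monotone functions therefore shows that \emph{almost every $K$ is regular}.

\subsection{Correlation Inequalities}
We use three known properties of ferromagnetic XY models.

\emph{Monotonicity.} Correlations are nonnegative and nondecreasing in every coupling \cite{Ginibre70}. They thus grow with $K$, with the volume, and when vacancies are filled. Freezing a distant spin and then all other spins outside a box gives
\begin{equation}
\label{mG}
m_i\ge\limsup_{|j|\to\infty}G_0(i,j).
\end{equation}

Furthermore, monomials in the spin components have nonnegative expectations. Two monomials in $S^1$ are positively correlated \cite{Ginibre70}, while a monomial in $S^1$ and one in $S^2$ are negatively correlated \cite{Monroe75,Dunlop76,KPV76}. Hence
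$\langle S^1_aS^1_b\rangle\ge\langle S^1_a(S^1_u)^2S^1_b\rangle\ge\langle S^1_aS^1_u\rangle\langle S^1_uS^1_b\rangle$, that is,
\begin{equation}
\label{product}
G(a,b)\ge\tfrac12G(a,u)G(u,b).
\end{equation}
By O(2) symmetry, the four-point tensor is a combination of the three pairings of its indices. It follows that
\begin{align}
\langle\cos(\theta_a&+\theta_b-\theta_u-\theta_v)\rangle\nonumber\\
&=4\langle S^1_aS^2_bS^1_uS^2_v\rangle+4\langle S^1_aS^2_bS^2_uS^1_v\rangle\nonumber\\
&\le G(a,u)G(b,v)+G(a,v)G(b,u).
\label{Lebowitz}
\end{align}

\emph{Decay in time.} The function $G_t(i,j)$ is even in $t$ and nonincreasing in $|t|$. This is the Messager--Miracle-Sol\'e inequality \cite{MMS77}. Its proof needs only reflection symmetry in time, which columnar disorder preserves.

Indeed, reflect between the slices $t$ and $t+1$, and write the angles of mirror-image spins as $\vartheta^+\pm\vartheta^-$. A pair of mirror-image bonds has weight $\exp(2K\cos\Delta\vartheta^+\cos\Delta\vartheta^-)$, and a bond crossing the mirror has weight proportional to $\exp(2K\cos^2\vartheta^-)$. With $a=(i,0)$ and $b=(j,t)$,
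\[
G_t-G_{t+1}=2\langle\cos(\vartheta^+_a-\vartheta^+_b)\sin\vartheta^-_a\sin\vartheta^-_b\rangle .
\]
Expanding the weights gives integrals of monomials in sines and cosines with nonnegative coefficients, and all of these are nonnegative.

\emph{Sum rule.} Let $D$ be a finite set of occupied sites and $\mathbf M_D(t)=|D|^{-1}\sum_{i\in D}\mathbf S_{i,t}$. Then
\begin{equation}
\label{fsum}
\langle|\mathbf M_D(t)-\mathbf M_D(0)|^2\rangle\le\frac{2|t|}{K|D|}.
\end{equation}
This is Gaussian domination \cite{FSS76} in the time direction, the lattice analog of the $f$-sum rule bound of Ref.~\onlinecite{PS91}.

To verify it, note that two successive slices $S,S'$ of a finite sample have a joint weight $\Psi(S)e^{-K|S'-S|^2/2}\Psi(S')$. Fourier transformation shows that shifting $S'-S$ by a vector $h$ in the Gaussian cannot increase the total weight. Thus $\langle e^{Kh\cdot(S'-S)}\rangle\le e^{K|h|^2/2}$. The second order in $h$, summed over both spin components, gives (\ref{fsum}) for $t=1$. The normalized transfer operator obeys $0\le\mathcal T\le1$, because $e^{K\cos\theta}$ has positive Fourier coefficients. Therefore $1-\mathcal T^t\le t(1-\mathcal T)$, which gives (\ref{fsum}) for all $t$.

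\subsection{Response to the Coupling}
Ginibre's inequality states that $\partial G/\partial K\ge0$. We need a positive lower bound. Fix two space-time points $a$ and $b$. To every point $u$ we assign the vector
\begin{equation}
\mathbf w_u=\big(G(a,u),G(b,u)\big)=w_u(\cos\varphi_u,\sin\varphi_u),
\end{equation}
with $0\le\varphi_u\le\pi/2$. The angle $\varphi_u$ measures whether $u$ is more strongly correlated with $a$ or with $b$.

\begin{lemma}
\label{lem:response}
In any finite ferromagnetic XY model, and for any bond $uv$ with coupling $K_{uv}$,
\begin{align}
\frac{\partial G(a,b)}{\partial K_{uv}}&\ge\frac12w_uw_v\sin^2(\varphi_u-\varphi_v)\nonumber\\
&\ge\frac{2}{\pi^2}w_uw_v(\varphi_u-\varphi_v)^2 .
\label{response}
\end{align}
The same holds if $G(a,\cdot)$, $G(b,\cdot)$, and $G(a,b)$ are replaced by their averages over $a$ in one set and $b$ in another.
\end{lemma}

The proof applies the Cauchy--Schwarz inequality to Ginibre's duplicated system. Related refinements appear in Ref.~\onlinecite{MMP78} for rotators and in Ref.~\onlinecite{RSD17} for lattice Gaussians.

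\begin{proof}
For an integer vector $n$, let $F(n)=\langle e^{in\cdot\theta}\rangle$, which is real and even in $n$. Take two independent copies of the model with angles $\vartheta^+\pm\vartheta^-$. This substitution preserves the uniform measure. Expanding the joint weight gives
\[
\prod_ee^{2K_e\cos\Delta_e\vartheta^+\cos\Delta_e\vartheta^-}=\sum_kc_kf_k(\vartheta^+)f_k(\vartheta^-)
\]
with real $f_k$ and $c_k\ge0$. For $n\equiv n'$ (mod 2), the kernel
\[
Q(n,n')=\langle e^{in\cdot\vartheta^+-in'\cdot\vartheta^-}\rangle=F\Big(\frac{n+n'}2\Big)F\Big(\frac{n-n'}2\Big)
\]
is therefore positive semidefinite.

Choose $n_\pm=\delta_a-\delta_b\pm(\delta_u-\delta_v)$ and $n_0=\delta_a+\delta_b-\delta_u-\delta_v$. Then
\begin{align*}
&Q(n_+,n_+)+Q(n_-,n_-)-2Q(n_+,n_-)\\
&\quad=F(n_+)+F(n_-)-2G(a,b)G(u,v)\\
&\quad=2\,\partial G(a,b)/\partial K_{uv},
\end{align*}
while $Q(n_0,n_0)=F(n_0)$ and
\begin{align*}
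W&=Q(n_-,n_0)-Q(n_+,n_0)\\
&=G(a,u)G(b,v)-G(a,v)G(b,u).
\end{align*}
The Cauchy--Schwarz inequality for $Q$ reads
\begin{equation}
\label{CS}
W^2\le2F(n_0)\,\partial G(a,b)/\partial K_{uv}.
\end{equation}
Now $W=w_uw_v\sin(\varphi_v-\varphi_u)$, and (\ref{Lebowitz}) gives $F(n_0)\le w_uw_v\sin(\varphi_u+\varphi_v)\le w_uw_v$. This proves (\ref{response}).

For averaged sources, note that $W$ and the bound (\ref{Lebowitz}) are bilinear in $G(a,\cdot)$ and $G(b,\cdot)$. One more Cauchy--Schwarz inequality, applied to the average of (\ref{CS}), completes the proof.
\end{proof}

The derivative with respect to $K$ is the sum of the bond derivatives, all of which are nonnegative. We may keep any finite set of bonds and integrate over $K$. In this integrated form, the lemma passes to the limits of infinite $L_\tau$ and infinite volume.

\subsection{Coherent Samples}
A diluted lattice always contains isolated sites and weakly attached dead ends. A meaningful notion of the typical correlation must allow these to be discarded.

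Fix $p<p_c$, and let $P_\infty>0$ be the probability that a site belongs to the infinite cluster. Tile space by cubic \emph{blocks} of side $L$, and fix an odd integer $\mu\ge3$. The \emph{sample} of a block is the isolated cube of side $\mu L$ centered on it. The \emph{core} of the sample consists of that block and its 26 neighbors.

Let $0<g\le1$, let $\tau\ge0$ be an integer, and let $R>0$. We call a sample \emph{$(g,\tau,R)$-coherent} if its core contains a set $X$ of occupied sites such that
\begin{enumerate}
\item[(i)] $X$ has at least $\frac23P_\infty L^3$ sites in each block of the core;
\item[(ii)] with unit resistors on the bonds inside $X$, the effective resistance between any two sites of $X$ is at most $R$;
\item[(iii)] $G_\tau(i,j)\ge g$ for all $i,j\in X$, computed in the isolated sample.
\end{enumerate}
The set $X$ may be chosen freely in each disorder realization. For a set that conducts like a three-dimensional medium, $R$ stays bounded or grows more slowly than any power of $L$. A set whose sites are joined by paths of length $O(L)$ has $R=O(L)$ in any case.

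\section{Bounds on the Critical Behavior}
\label{sec:Bounds}
\subsection{Overview}
Our first result is a criterion for superfluidity that involves a single sample size.

\begin{theorem}
\label{thm:criterion}
There is an $\varepsilon_0>0$, depending only on $\mu$, with the following property. For every $0<p<p_c$ and $K>0$ there are positive constants $c$, $C$, and $L_0$ such that the following holds for $L\ge L_0$, $K'\ge K$, $\tau\ge1$, and $g^2L^3\ge C$. If a sample at dilution $p$ and coupling $K'$ is $(g,\tau,R)$-coherent with probability at least $1-\varepsilon_0$, then
\begin{equation}
m\big(p+cL^{-3/2},\,K'+\delta\big)>0,
\end{equation}
where
\begin{equation}
\label{delta}
\delta=\frac{CR}{g\,\min(\tau,g^2L^3)}.
\end{equation}
\end{theorem}

The main result applies this criterion on the phase boundary.

\begin{theorem}
\label{thm:critical}
Let $K$ be generic and regular, and let $p=p^*(K)$. There are positive constants $c'$, $C'$, and $L_1$ such that the following holds for all $L\ge L_1$ and $K'\le K+c'L^{-3/2}$. If a sample at $(p,K')$ is $(g,\tau,R)$-coherent with probability at least $1-\varepsilon_0$, then
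\begin{align}
g\,\min(\tau,g^2L^3)&\le C'R\,L^{3/2},\label{main1}\\
g&\le C'R^{1/6}L^{-1/4}.\label{main2}
\end{align}
\end{theorem}

The bound (\ref{main2}) includes the equal-time case $\tau=0$. It forces a power-law decay even if $R$ is of order $L$.

\subsection{Gluing Coherent Regions}
Chaining correlations by means of (\ref{product}) would square $g$ at every step. The next lemma joins two regions with almost no loss, at the price of a small increase in the coupling. It holds for every disorder realization, with $G$ computed on the infinite lattice.

\begin{lemma}
\label{lem:glue}
Let $A\ni i$ and $B\ni j$ be finite sets of occupied sites, and let $D\subset A\cap B$ be nonempty. Assume that, at coupling $K$,
\[
G_\tau(i,u)\ge g\ \ (u\in A),\qquad G_\tau(j,u)\ge g\ \ (u\in B).
\]
Assume also that the resistance within $A$ from $i$ to any site of $A$ is at most $R$, and likewise for $B$ and $j$. Let $0<\varepsilon<1$, and let the integer $\tau'\ge0$ satisfy
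\begin{equation}
\label{slowcond}
\tau+\tau'\le K\varepsilon^2g^2|D|/256 .
\end{equation}
Then $G_{\tau'}(i,j)\ge(1-\varepsilon)g$ at coupling $K+\delta$, where
\begin{equation}
\label{gluecost}
\delta=\frac{8\pi^2R}{(\tau+1)\,g\,\varepsilon^2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $a=(i,0)$ and $b=(j,\tau')$, and suppose that $G(a,b)<(1-\varepsilon)g$ at $K+\delta$. By monotonicity, this inequality and the assumed lower bounds hold throughout $[K,K+\delta]$. Fix a coupling in this interval.

For $-\tau\le t\le0$, decay in time gives $w_{u,t}\ge g$ for all $u\in A$. At $(i,t)$, the first component of $\mathbf w$ is at least $g$, while the second is $G_{\tau'+|t|}(i,j)<(1-\varepsilon)g$. Hence
\begin{equation}
\label{anglei}
\varphi_{i,t}\le\arctan(1-\varepsilon)\le\pi/4-\varepsilon/2 .
\end{equation}
In the same way, for $\tau'\le t\le\tau'+\tau$ we have $w_{u,t}\ge g$ on $B$ and
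\begin{equation}
\label{anglej}
\varphi_{j,t}\ge\pi/4+\varepsilon/2 .
\end{equation}

Let $\bar{\mathbf w}(t)$ be the average of $\mathbf w_{u,t}$ over $u\in D$, and let $\bar\varphi(t)$ be its angle. Its components are $\langle\mathbf S_a\cdot\mathbf M_D(t)\rangle$ and $\langle\mathbf S_b\cdot\mathbf M_D(t)\rangle$. For $|t|\le\tau+\tau'$, the sum rule (\ref{fsum}) and (\ref{slowcond}) give
\[
|\bar{\mathbf w}(t)-\bar{\mathbf w}(0)|\le2\sqrt{\frac{\tau+\tau'}{K|D|}}\le\frac{\varepsilon g}8 .
\]
Since $|\bar{\mathbf w}(0)|\ge g$, it follows that $|\bar\varphi(t)-\bar\varphi(0)|\le\arcsin(\varepsilon/8)\le\varepsilon/4$.

Suppose that $\bar\varphi(0)\ge\pi/4$. The angle of an average of vectors in the first quadrant lies between their extreme angles. Each slice $-\tau\le t\le0$ therefore contains a site $u\in D$ with $\varphi_{u,t}\ge\pi/4-\varepsilon/4$. By (\ref{anglei}), $\varphi_{u,t}-\varphi_{i,t}\ge\varepsilon/4$. Dirichlet's principle then gives
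\[
\sum_{\langle uv\rangle\subset A}(\varphi_{u,t}-\varphi_{v,t})^2\ge\frac{\varepsilon^2}{16R}
\]
in each of these $\tau+1$ slices. If $\bar\varphi(0)<\pi/4$, the same bound follows from (\ref{anglej}) for $B$ in the slices $\tau'\le t\le\tau'+\tau$.

In both cases, the right-hand sides of (\ref{response}) for these bonds add up to at least $(\tau+1)g^2\varepsilon^2/(8\pi^2R)=g/\delta$. Integration over the interval gives $G(a,b)\ge g$ at $K+\delta$, a contradiction.
\end{proof}

\subsection{Finite-Size Criterion}
We now prove Theorem~\ref{thm:criterion}. We first find a two-dimensional sheet of coherent blocks and then apply Lemma~\ref{lem:glue} on growing scales within it.

\emph{Good blocks.} Keep the number $P_\infty=P_\infty(p)$ fixed. Call a block good if its sample is $(g,\tau,R)$-coherent at $K'$ and at most $\frac76P_\infty L^3$ of its sites belong to clusters of $L$ or more sites. Both conditions depend only on the disorder in the sample.

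For fixed $n$, the fraction of sites in clusters of at least $n$ sites obeys the law of large numbers, and its limit tends to $P_\infty$ as $n\to\infty$. The second condition thus holds with a probability approaching one as $L\to\infty$. For large $L$, a block is good with probability at least $1-2\varepsilon_0$.

Now raise the dilution to $p'=p+cL^{-3/2}$. The relative entropy of the two disorder distributions in a sample is at most $\mu^3c^2/[p(1-p)]$. By Pinsker's inequality, a sufficiently small $c$ changes the probability of any event in the sample by at most $\varepsilon_0$. At dilution $p'$, blocks are therefore good with probability at least $1-3\varepsilon_0$.

\emph{A sheet of good blocks.} We use two results from percolation theory. First, a finite-range dependent site process whose density is close enough to one dominates independent site percolation of any prescribed density below one \cite{LSS97}. Second, independent site percolation on $\mathbb Z^3$ of sufficiently high density almost surely contains an open Lipschitz surface \cite{DDGHS10}. This is a set $\{(y,f(y)):y\in\mathbb Z^2\}$ of open sites with $|f(y)-f(y')|\le1$ for neighboring $y,y'$.

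Blocks with disjoint samples are independent. We can thus choose $\varepsilon_0$, depending only on $\mu$, so that at dilution $p'$ the good blocks almost surely contain such a surface. Label its blocks by $y\in\mathbb Z^2$, and let $X_y$ be the set provided by coherence. Below, distances in $\mathbb Z^2$ are $\ell^1$ distances.

For neighboring $y$ and $y'$, the block $y$ lies in both cores. Each of $X_y$ and $X_{y'}$ has at least $\frac23P_\infty L^3$ sites in this block. Both sets are connected, so for large $L$ all these sites belong to clusters of at least $L$ sites. Since the block is good,
\begin{equation}
\label{overlap}
|X_y\cap X_{y'}|\ge\tfrac16P_\infty L^3 .
\end{equation}

\emph{Induction on scales.} Define $\ell_0=0$, $\ell_1=1$, and
\[
q_k=\lfloor\ell_k/4\rfloor,\qquad\ell_{k+1}=2(\ell_k-q_k)\quad(k\ge1).
\]
The numbers $u_k=\ell_k+1$ satisfy $u_k\ge(3/2)^{k-1}$ and $u_{k+1}\le2u_k$. Set
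\[
\varepsilon_k=\varepsilon_*u_k^{-1/8},\qquad g_k=g\prod_{l<k}(1-\varepsilon_l),
\]
where the absolute constant $\varepsilon_*$ is so small that $g_k\ge g/2$ for all $k$. Finally, let
\[
\tau_k=\lceil\tau_*u_k^{3/2}\rceil,\qquad\tau_*=\lfloor\min(\tau,c_1g^2L^3)\rfloor,
\]
with $c_1=\min(1,10^{-6}KP_\infty\varepsilon_*^2)$. We have $\tau_*\ge1$ if $C\ge1/c_1$.

We claim that, at the coupling $K_k=K'+\sum_{l<k}\delta_l$ with $\delta_l$ given in (\ref{deltak}),
\begin{equation}
\label{induction}
G_{\tau_k}(i,j)\ge g_k\quad\text{if } i\in X_y,\ j\in X_{y'},\ |y-y'|\le\ell_k .
\end{equation}
For $k=0$, this follows from condition (iii), monotonicity, and decay in time.

Assume (\ref{induction}) for some $k$, and take $i\in X_y$ and $j\in X_{y'}$ with $|y-y'|\le\ell_{k+1}$. Let $A$ be the union of the sets $X_{y''}$ with $|y''-y|\le\ell_k$, and define $B$ in the same way around $y'$. Every site of $A$ is reached from $i$ through a chain of at most $u_k$ intersecting sets. Effective resistance obeys the triangle inequality and decreases when bonds are added. The resistances in Lemma~\ref{lem:glue} are therefore at most $u_kR$.

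For $k=0$, take $D=X_y\cap X_{y'}$ and use (\ref{overlap}). For $k\ge1$, there is a midpoint within distance $\ell_k-q_k$ of both $y$ and $y'$. Let $D$ be the union of the sets $X_{y''}$ with $y''$ within distance $q_k$ of this midpoint. Then $D\subset A\cap B$. There are at least $(q_k+1)^2\ge u_k^2/16$ such $y''$, and each contributes $\frac23P_\infty L^3$ or more sites in its own block. For every $k$, we obtain
\[
|D|\ge P_\infty L^3u_k^2/24 .
\]

Condition (\ref{slowcond}) holds because $\tau_k+\tau_{k+1}\le8\tau_*u_k^{3/2}$, whereas
\[
\frac{K_k\varepsilon_k^2g_k^2|D|}{256}\ge\frac{KP_\infty\varepsilon_*^2\,g^2L^3}{24576}\,u_k^{7/4}\ge8\tau_*u_k^{7/4}.
\]
Lemma~\ref{lem:glue} now gives (\ref{induction}) for $k+1$. Its cost (\ref{gluecost}) is at most
\begin{equation}
\label{deltak}
\delta_k=\frac{16\pi^2R}{\varepsilon_*^2\,\tau_*\,g}\,u_k^{-1/4}.
\end{equation}

The $\delta_k$ decrease geometrically, and $\tau_*\ge\frac12c_1\min(\tau,g^2L^3)$. Their sum is thus bounded by (\ref{delta}) for a suitable $C$. At coupling $K'+\delta$, any two sites of the infinite set $\bigcup_yX_y$ have $G_0(i,j)\ge g/2$. By (\ref{mG}), there is almost surely a site with $m_i\ge g/2$. Translation invariance of the disorder gives $m(p',K'+\delta)>0$. \hfill$\square$

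\subsection{Generic Transition}
To prove Theorem~\ref{thm:critical}, take $c$ and $C$ from Theorem~\ref{thm:criterion} and $s$ from (\ref{regular}). Set $c'=c/(4s)$. By monotonicity, it suffices to treat $K'=K+c'L^{-3/2}$.

The set $X$ has at least two sites, so $R\ge1/6$. The bound (\ref{main1}) is therefore trivial if $\tau=0$ or $g^2L^3<C$. Otherwise, Theorem~\ref{thm:criterion} applies. If its $\delta$ were at most $c'L^{-3/2}$, we would obtain
\[
p^*(K+2c'L^{-3/2})\ge p+cL^{-3/2}.
\]
For large $L$, (\ref{regular}) bounds the left-hand side by $p+\frac12cL^{-3/2}$, a contradiction. Hence $\delta>c'L^{-3/2}$, which is (\ref{main1}).

For (\ref{main2}), note that a coherent sample has $G_0\ge g$ on $X$ and $|X|\ge18P_\infty L^3$. Put $\tilde\tau=\lfloor2KP_\infty g^2L^3\rfloor$. If $\tilde\tau=0$, then $g=O(L^{-3/2})$ and we are done. Otherwise, the sum rule (\ref{fsum}) gives, for $i\in X$,
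\[
\frac1{|X|}\sum_{u\in X}G_{\tilde\tau}(i,u)\ge g-\sqrt{\frac{2\tilde\tau}{K|X|}}\ge\frac g2 .
\]
By (\ref{product}), $G_{\tilde\tau}(i,j)\ge\frac12G_{\tilde\tau}(i,u)G_0(u,j)$ for all $u,j\in X$. Averaging over $u$ shows that the sample is $(g^2/4,\tilde\tau,R)$-coherent. Inserting these parameters into (\ref{main1}) bounds $g^6L^3$ by a constant times $RL^{3/2}$. This is (\ref{main2}), after enlarging $C'$. \hfill$\square$

Let us translate the theorem into exponents. Say that the typical order parameter has scale dimension at most $x$ if, with a probability tending to one, critical samples are coherent with $g=L^{-2x-o(1)}$ and $R=L^{o(1)}$. In the scaling ansatz of Ref.~\onlinecite{Crewse18}, $x=\beta/\nu$. Equation (\ref{main2}) gives
\begin{equation}
x\ge1/8 .
\end{equation}

The sum rule (\ref{fsum}) also shows that the autocorrelation of $\mathbf M_X$ needs a time of at least $K|X|g/2$ to fall to half its initial value. If $L^z$ is the correlation time, then
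\begin{equation}
\label{zbound}
z\ge3-2x .
\end{equation}
Suppose that coherence persists up to $\tau=L^{z-o(1)}$, as dynamical scaling asserts. Equation (\ref{main1}) then gives $\min(z,3-4x)\le2x+3/2$. By (\ref{zbound}), the minimum equals $3-4x$, so
\begin{equation}
x\ge1/4 .
\end{equation}

Theorem~\ref{thm:critical} also reaches into the superfluid phase. At coupling $K+r$, samples with $L_1\le L\le(c'/r)^{2/3}$ still obey (\ref{main2}). The length beyond which samples are reliably coherent, with a fixed $g$ and $R=O(L)$, thus diverges at least as $r^{-2/3}$. This is the Harris bound for a transition tuned by the coupling at fixed dilution, as in the simulations.

\subsection{Exponent Inequalities}
\label{sec:scaling}
So far we have assumed only lower bounds on correlations. Sharper inequalities follow from Lemma~\ref{lem:response} if the correlations are also bounded from above. We first derive an exact statement about one sample and then apply the scaling ansatz to it.

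Let $X$ be a set of occupied sites with two subsets $A$ and $B$, for example its parts in two opposite blocks. Define $\Gamma_{AB}(t)=\langle\mathbf M_A(0)\cdot\mathbf M_B(t)\rangle$, and form $\mathbf w_{u,t}$ from the averaged sources $\mathbf M_A(0)$ and $\mathbf M_B(0)$. An overline denotes the average over $u\in A$ and $v\in B$.

\begin{lemma}
\label{lem:scaling}
Suppose that every function $f$ on $X$ obeys
\[
\sum_{\langle uv\rangle\subset X}(f_u-f_v)^2\ge\sigma L\;\overline{(f_u-f_v)^2}.
\]
Suppose also that, for $0\le t\le\tau$, we have $g\le w_{u,t}\le\lambda g$ on $X$ and
\[
\Gamma_{AA}(t)\Gamma_{BB}(t)-\Gamma_{AB}(t)^2\ge\kappa g^2 .
\]
Then
\begin{equation}
\label{derivative}
\frac{\partial\Gamma_{AB}(0)}{\partial K}\ge\frac{2\sigma\kappa^2}{\pi^2\lambda^4}\,g^2L\tau .
\end{equation}
\end{lemma}

\begin{proof}
In each slice,
\[
\Gamma_{AA}\Gamma_{BB}-\Gamma_{AB}^2=\overline{w_uw_v\sin(\varphi_v-\varphi_u)} .
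\]
Hence $\overline{(\varphi_u-\varphi_v)^2}\ge\kappa^2/\lambda^4$. Apply the first assumption to $f=\varphi$, and sum (\ref{response}) over the bonds of $X$ in all these slices.
\end{proof}

We now assume single-exponent finite-size scaling for typical critical samples. This is a hypothesis, and it has four parts. One exponent governs all local amplitudes, so that $g=L^{-2\beta/\nu+o(1)}$ and $\lambda=L^{o(1)}$ up to times $\tau=L^{z-o(1)}$. The set $X$ conducts like a bulk medium, so that $\sigma=L^{-o(1)}$. The ratio of the correlation length to $L$ is finite, so that opposite blocks are not perfectly correlated and $\kappa=L^{-o(1)}$. Finally, a derivative with respect to $K$ costs at most a factor $L^{1/\nu+o(1)}$.

Comparing powers of $L$ in (\ref{derivative}) gives
\begin{equation}
\label{nubound}
1/\nu\ge1+z-2\beta/\nu .
\end{equation}
With the hyperscaling relation $\gamma/\nu=3+z-2\beta/\nu$ and $\eta=2-\gamma/\nu$, this becomes
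\begin{equation}
\label{gammabound}
\gamma\le2\nu+1,\qquad\eta\ge-1/\nu .
\end{equation}
Eliminating $z$ between (\ref{zbound}) and (\ref{nubound}) gives
\begin{equation}
\label{betabound}
\beta\ge\nu-1/4 .
\end{equation}
Together with $\nu\ge2/3$, these imply
\begin{equation}
\beta/\nu\ge5/8,\qquad\eta\ge-3/2 .
\end{equation}
Equation (\ref{gammabound}) takes the place of the infrared bound $\eta\ge0$ of the clean system.

\section{Conclusions}
\label{sec:Conclusions}
We have proved that typical finite-size correlations at the generic three-dimensional superfluid-Mott glass transition decay at least as a power law, with an explicit exponent. The result holds wherever the phase boundary satisfies (\ref{regular}), and hence at almost every generic coupling. The proof uses reflection symmetry only in imaginary time.

\begin{table}
\begin{tabular}{|l|c|c|}
\hline
Input & Bound & Monte Carlo \\ \hline
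Theorem~\ref{thm:critical}, equal time & $x\ge1/8$ & $1.09(3)$ \\
Theorem~\ref{thm:critical}, time $L^z$ & $x\ge1/4$ & $1.09(3)$ \\ \hline
Scaling ansatz & $\beta/\nu\ge5/8$ & $1.09(3)$ \\
 & $\eta\ge-3/2$ & $-0.50(3)$ \\
 & $\gamma-2\nu\le1$ & $0.45(4)$ \\
 & $\nu-\beta\le1/4$ & $-0.08(3)$ \\ \hline
\end{tabular}
\caption{Bounds for the generic transition. The last column is computed from the exponents of Ref.~\onlinecite{Crewse18}, identifying $x$ with $\beta/\nu$.}
\label{table1}
\end{table}

Table~\ref{table1} collects the bounds. The Monte Carlo exponents satisfy all of them. With the measured $\nu$, Eq.~(\ref{betabound}) requires $\beta/\nu\ge0.72(2)$. The exponents of the percolation transition at $p_c$, $\beta/\nu\approx0.48$ and $\eta\approx-2.59$ \cite{VS05}, violate the bounds of Sec.~\ref{sec:scaling}. There is no conflict, since order at that transition resides on rigid fractal clusters for which the hypotheses fail. It follows that a generic transition obeying the single-exponent ansatz cannot have the percolation exponents.

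Our theorems concern typical correlations in samples with open boundaries, whereas the simulations measure disorder averages. If the local order parameter is multifractal, the typical exponent $x$ can exceed the average $\beta/\nu$, and the theorems then bound only $x$. A bound on the average exponent that needs no scaling hypothesis remains open. So do a proof that $m$ vanishes continuously in the thermodynamic limit and a proof that $z>1$.

\end{document}
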